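\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\pres}[3]{\textnormal{#1} \langle #2 \mid #3 \rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{top}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem*{mainlemma*}{Main Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem*{question*}{Question}
\newtheorem{example}{Example}
\numberwithin{example}{section}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the Dehn functions of positive one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{One-relator group; one-relation monoid; Dehn function; rational derived series}

\begin{abstract}
We prove that the Dehn function of every positive one-relator group is bounded by a finite tower of exponentials. This gives a negative answer to a question asked by Nyberg-Brodda in 2022. The height of the tower is at most one more than the number of prime factors of the order of the torsion subgroup of the abelianisation. We also obtain a finite tower bound for every residually rationally solvable one-relator group, and for every one-relation monoid which is special or has a non-trivial idempotent. Finally, we show that left cycle-free monoids with several relations admit no such bound: their Dehn functions reach every level of the Ackermann hierarchy.
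\end{abstract}

\maketitle

\noindent Magnus \cite{Magnus1932} solved the word problem for one-relator groups in 1932, but how many applications of the relator are needed to prove an equality is still poorly understood. This number is measured by the Dehn function. Call a function \textit{elementary} if it is bounded by a tower of exponentials of fixed height. Gersten \cite{Gersten1992} discovered that the Dehn function of
\[
\operatorname{BG} = \pres{Gp}{a,t}{(t^{-1}at)^{-1}a(t^{-1}at) = a^2}
\]
is not elementary. The general upper bound in the literature, due to Bernasconi \cite{Bernasconi1994}, is of Ackermann type; see the survey \cite{LintonNB2025}. At the other end, the Dehn function is linear in the presence of torsion \cite{Newman1968} and, by a recent preprint \cite{OpenAI2026}, in the absence of Baumslag--Solitar subgroups.

A one-relator group is \textit{positive} if it has a presentation $\pres{Gp}{A}{r=1}$ in which $r$ contains no inverse letters. These are the groups on which the theory of one-relation monoids rests. They are exactly the one-relator groups which are also one-relation monoids \cite{Perrin1984}. Adian \cite{Adian1966} reduced the word problem for a \textit{special} monoid $\pres{Mon}{A}{w=1}$ to that of its group of units, which is such a group. Guba \cite{Guba1997} reduced the word problem for a \textit{monadic} monoid $\pres{Mon}{a,b}{bUa=a}$ to a submonoid membership problem in such a group; see also \cite{Foniqi2023}.

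The present article starts from the work of Nyberg-Brodda \cite{NybergBrodda2024}, who built monadic monoids with at least exponential Dehn functions out of the positive groups $\BS(1,-N)$. He asked whether a monadic monoid can have a non-elementary Dehn function. The group $\operatorname{BG}$ is of no direct use for this: it is not residually solvable, whereas positive one-relator groups are, by a theorem of Baumslag \cite{Baumslag1971}. He was thus led to the following problem, which is Question~2 in the arXiv version of \cite{NybergBrodda2024}.

\begin{question*}[Nyberg-Brodda, 2022]
Can the Dehn function of a positive one-relator group outgrow every finite tower of exponentials?
\end{question*}

We show that it cannot. Put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$, and let $\Omega(m)$ be the number of prime factors of $m$, counted with multiplicity.

\begin{theorem}\label{Thm:positive}
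Let $G$ be a finitely generated positive one-relator group, let $m$ be the order of the torsion subgroup of its abelianisation, and let $d=1+\Omega(m)$. Then there is a constant $C$ such that the Dehn function of $G$ satisfies
\[
\delta_G(n)\leq \exp_d(n^C) \qquad \text{for all $n \geq 2$.}
\]
\end{theorem}

In particular $\delta_G(n)\leq 2^{n^C}$ whenever the abelianisation is torsion-free. Positivity is used only to control a solvable quotient of $G$, and the same method gives a more general statement.

\begin{theorem}\label{Thm:RRS}
Every finitely generated, residually rationally solvable one-relator group has an elementary Dehn function.
\end{theorem}

Linton \cite{Linton2024} has characterised the groups in Theorem~\ref{Thm:RRS} in terms of their relators. Combined with his work, the theorem says that a non-elementary Dehn function requires a relator of the same general shape as that of $\operatorname{BG}$; see Remark~\ref{Rem:shape}.

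Both theorems follow from a Main Lemma, in which a van Kampen diagram is lifted through the covers given by the rational derived series. We show that the size of its image grows by at most one exponential at each step, and that a number of steps independent of the diagram suffices to bound its area. Lifting through covers is the method of Magnus and of Howie \cite{Howie1981}. Following maximal edges to the boundary is a familiar device for staggered presentations \cite{LyndonSchupp1977}, developed by means of left orders in \cite{HelferWise2016, LouderWilton2017}. The covers we use, and the property of the relator that we exploit, were studied by Linton \cite{Linton2024}. What is new here is the quantitative control of the diagram.

In \S\ref{Sec:remarks} we return to monoids. We prove that $\pres{Mon}{A}{u=v}$ has an elementary Dehn function whenever $v$ is both a prefix and a suffix of $u$ (Theorem~\ref{Thm:subspecial}), and we construct left cycle-free monoids with several relations whose Dehn functions are Ackermannian (Theorem~\ref{Thm:hydra}). We do not settle the question for monadic monoids, nor the word problem for one-relation monoids.

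\section{Diagrams and covers}\label{Sec:prelim}

\noindent Our reference for van Kampen diagrams is \cite[Chapter~V]{LyndonSchupp1977}. Throughout \S\S\ref{Sec:prelim}--\ref{Sec:main}, we fix $G=\pres{Gp}{A}{r=1}$, where $A$ is finite and $r$ is a cyclically reduced word of length $\ell\geq 1$.

\subsection{Dehn functions}

The \textit{area} of a word representing $1$ in $G$ is the least number of faces in a van Kampen diagram for it, and $\delta_G(n)$ is the largest area of such a word of length at most $n$. Each face of a diagram has a \textit{base vertex} from which, in a suitable direction, its boundary reads $r$. We number its sides $1,\dots,\ell$ in this order. If one edge is the $j$th side of two distinct faces, then these faces are mirror images and can be cancelled. Hence:
\begin{equation}\label{Eq:reduced}
\text{in a diagram of least area, no edge is the $j$th side of two distinct faces.}
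\end{equation}

For a finitely presented monoid $M$, let $\partial_M(n)$ be the largest number of elementary transformations needed to connect two equal words of total length at most $n$. We write $f\preceq g$ if $f(n)\leq c\,g(cn)+cn$ for some constant $c$. Up to the associated equivalence, neither $\delta_G$ nor $\partial_M$ depends on the finite presentation, and the two notions agree when $M$ is a group.

We shall use the following estimate. For all $k\geq 0$ and $c,C\geq 1$ there is a $C'$ such that
\begin{equation}\label{Eq:absorb}
c\,\exp_k(n^C)^2\leq \exp_k(n^{C'})\qquad\text{for all } n\geq 2 .
\end{equation}
This is clear for $k=0$, and follows by induction on $k$ upon taking logarithms.

\subsection{The rational derived covers}

The \textit{rational derived series} of $G$ is defined by $N_0=G$ and
\[
N_{i+1}=\ker\big(N_i\to H_1(N_i;\Q)\big).
\]
The group $G$ is \textit{residually rationally solvable} if $\bigcap_i N_i=1$. Each $N_i$ is normal in $G$, and we put $Q_i=G/N_i$. The factors $N_i/N_{i+1}$ are torsion-free abelian, and left-orderability is preserved by extensions. Thus every $Q_i$ is left-orderable, and in particular its rational group ring has no zero divisors.

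Let $X_i$ be the cover of the presentation complex of $G$ with fundamental group $N_i$. Its vertices are the elements of $Q_i$. For $q\in Q_i$ and $a\in A$ it has an edge $(q,a)$ from $q$ to $qa$, and for each $q \in Q_i$ it has one $2$-cell, attached along the path labelled $r$ starting at $q$. The group $Q_i$ acts on the left, and acts freely on the edges. By the definition of $N_{i+1}$:
\begin{equation}\label{Eq:lift}
\text{a closed path in $X_i$ is zero in $H_1(X_i;\Q)$ if and only if its label lies in $N_{i+1}$.}
\end{equation}

Let $e_1^{(i)},\dots,e_\ell^{(i)}$ be the edges traversed, forwards or backwards, by the path in $X_i$ labelled $r$ and starting at $1$. We say that $Q_i$ \textit{separates} $r$ if these $\ell$ edges are pairwise distinct. In that case $Q_j$ also separates $r$ for all $j\geq i$.

\begin{example}\label{Ex:BS}
Let $r\equiv baabab$, so that $G\cong \BS(1,-2)$. Then $Q_1\cong\Z$, with $a\mapsto 1$ and $b\mapsto -1$, and the six edges in $X_1$ are
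\[
(0,b),\quad(-1,a),\quad(0,a),\quad(1,b),\quad(0,a),\quad(1,b).
\]
Thus $Q_1$ does not separate $r$. Lemma~\ref{Lem:depth} will show that $Q_2$ does. For $\operatorname{BG}$, on the other hand, $Q_i\cong\Z$ for all $i\geq 1$, with $a\mapsto 0$, and no $Q_i$ separates the relator.
\end{example}

\section{Diagrams over separated relators}\label{Sec:main}

\subsection{Basic lemmas on positive relators}

We first determine how soon a positive relator is separated. The next lemma is a case of one in \cite[\S4]{Linton2024}; we include a proof.

\begin{lemma}\label{Lem:support}
Let $\mu,\rho\in\Q[Q_i]$ be non-zero. If $\supp(\mu\rho)\subseteq\supp(\rho)$, then $\mu\in\Q$.
\end{lemma}

\begin{proof}
Let $L$ be the subgroup generated by $\supp(\mu)$, and suppose that $L\neq 1$. Choose the largest $j<i$ with $L\leq N_j/N_i$. The image of $L$ in $N_j/N_{j+1}$ is a non-trivial, finitely generated, torsion-free abelian group. Hence there is a non-zero homomorphism $\theta\colon L\to\Z$.

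Left multiplication by $\mu$ preserves the span of each coset $Lg$. Restricting $\rho$ to a coset on which it is non-zero, and multiplying by $g^{-1}$ on the right, we may assume that $\rho\in\Q[L]$. As $\Q[L]$ has no zero divisors,
\[
\max\theta(\supp\mu\rho)=\max\theta(\supp\mu)+\max\theta(\supp\rho),
\]
and likewise for the minima. The hypothesis now forces $\theta$ to vanish on $\supp(\mu)$, which generates $L$. This is a contradiction.
\end{proof}

The following is a quantitative form of Linton's proof that torsion-free positive one-relator groups are residually rationally solvable.

\begin{lemma}\label{Lem:depth}
Suppose that $r$ is positive and not a proper power. Let $m$ be the order of the torsion subgroup of the abelianisation of $G$. Then $Q_{1+\Omega(m)}$ separates $r$.
\end{lemma}

\begin{proof}
Since $r$ is positive, $R_i=e_1^{(i)}+\dots+e_\ell^{(i)}$ is a $1$-cycle in $X_i$, namely the boundary of the $2$-cell at $1$. Let $m_i$ be the greatest common divisor of its coefficients. The coefficients of $R_0$ count the occurrences of the letters in $r$, so $m_0=m$. The covering $X_{i+1}\to X_i$ sends $R_{i+1}$ to $R_i$, so $m_{i+1}$ divides $m_i$. Hence $m_{i+1}=m_i$ for some $i\leq\Omega(m)$. We show that $Q_{i+1}$ separates $r$ for this $i$.

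The chain $S=R_{i+1}/m_i$ is a non-zero $1$-cycle with non-negative integer coefficients. Its support therefore contains a simple directed cycle $\gamma$, and $\gamma\leq S$ coefficientwise. The images of $\gamma$ and $S$ in $X_i$ satisfy
\begin{equation}\label{Eq:gamma}
0\leq \overline{\gamma}\leq \overline{S}=R_i/m_i, \qquad \overline{\gamma}\neq 0 .
\end{equation}
The label of $\gamma$ lies in $N_{i+1}$. By \eqref{Eq:lift}, $\overline\gamma$ is a rational boundary, that is, $\overline\gamma=\mu R_i$ for some non-zero $\mu\in\Q[Q_i]$. Fix a letter $a$ occurring in $r$, and let $\rho\in\Q[Q_i]$ be the part of $R_i$ supported on the edges $(q,a)$. Then $\rho\neq 0$, and \eqref{Eq:gamma} gives $\supp(\mu\rho)\subseteq\supp(\rho)$. By Lemma~\ref{Lem:support}, $\mu$ is a scalar.

Thus the integral chain $\overline\gamma$ is a positive rational multiple of $\overline S$. The coefficients of $\overline S$ have greatest common divisor $1$, so the multiple is an integer, and it equals $1$ by \eqref{Eq:gamma}. Hence $\gamma$ and $S$ have the same sum of coefficients, and so $\gamma=S$. This means that the directed path labelled $r$ in $X_{i+1}$ runs $m_i$ times around the simple cycle $\gamma$. As $r$ is not a proper power, $m_i=1$, and no edge is traversed twice.
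\end{proof}

\subsection{The Main Lemma}

The following statement does not assume positivity.

\begin{mainlemma*}
Suppose that $Q_d$ separates $r$, where $d\geq 1$. Then there is a constant $C$ such that $\delta_G(n)\leq\exp_d(n^C)$ for all $n\geq 2$.
\end{mainlemma*}

We deduce the two theorems before proving it.

\begin{proof}[Proof of Theorem~\ref{Thm:positive}]
We may assume that the positive relator $r$ is non-empty. If it is a proper power, then Dehn's algorithm solves the word problem in $G$ by Newman's spelling theorem \cite{Newman1968}, so $\delta_G(n)\leq n$. Otherwise, apply Lemma~\ref{Lem:depth} and the Main Lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:RRS}]
We may assume that the relator $r$ is cyclically reduced and non-empty. By Weinbaum's theorem \cite{Weinbaum1972}, no proper non-empty subword of $r$ represents $1$ in $G$. Hence the path labelled $r$ in the Cayley graph of $G$ is a simple cycle, and its $\ell$ edges are distinct. As $\bigcap_iN_i=1$, these finitely many edges have distinct images in $X_d$ for some $d\geq1$. The Main Lemma applies.
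\end{proof}

\subsection{Proof of the Main Lemma}

Fix $n\geq 2$, a word of length at most $n$ representing $1$ in $G$, and a van Kampen diagram $D$ of least area for this word. For $0\leq i\leq d$, map $D$ to $X_i$ so that its base point goes to $1$. Let $Y_i$ be the image, and let $y_i$ be the number of vertices of $Y_i$. Then $y_0=1$, and $Y_i$ has at most $|A|y_i$ edges and at most $y_i$ two-cells. Our plan is to bound $y_{i+1}$ in terms of $y_i$, and then the area of $D$ in terms of $y_d$.

Choose a total order on $A$ and a left-invariant order on each $Q_i$, and order the edges $(q,a)$ of $X_i$ lexicographically. This order is invariant under the action of $Q_i$. For an edge $\varepsilon$ of $D$, let $\varepsilon^{(i)}$ be its image in $X_i$ and $\iota\varepsilon$ its initial vertex. If the base vertex of a face $f$ maps to $q\in Q_i$, then the $j$th side of $f$ maps to $qe_j^{(i)}$. Since $Q_d$ separates $r$, the $\ell$ sides of a face have distinct images in $X_d$. In particular they are distinct edges of $D$.

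By a \textit{cocycle} on $Y_i$ we mean a rational-valued function $\lambda$ on the edges of $Y_i$ whose signed sum around each $2$-cell of $Y_i$ is zero. We pull $\lambda$ back to $D$. As $D$ is simply connected, summing $\lambda$ along paths from the base point gives a well-defined \textit{height} function $h_\lambda$ on the vertices of $D$. Given $i$ and $\lambda$, we define the \textit{key} of an edge $\varepsilon$ of $D$ to be
\[
\kappa(\varepsilon)=\big(\varepsilon^{(i)},\; h_\lambda(\iota\varepsilon),\; \varepsilon^{(d)}\big),
\]
and compare keys lexicographically. The sides of a face $f$ have distinct keys, because of the third coordinate. Let $\tp(f)$ be the side with the largest key.

\begin{lemma}\label{Lem:top}
The first coordinate of $\kappa(\tp(f))$ determines, and is determined by, the image of $f$ in $Y_i$. Furthermore, if $f\neq f'$, then $\tp(f)\neq\tp(f')$.
\end{lemma}

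\begin{proof}
Let $e$ be the largest of the edges $e_1^{(i)},\dots,e_\ell^{(i)}$. If $f$ maps to the $2$-cell at $q\in Q_i$, then $\tp(f)$ maps to $qe$, by left invariance. The action on edges is free, so the first claim follows.

Suppose that $\tp(f)=\tp(f')$. Then $f$ and $f'$ map to the same $2$-cell of $Y_i$. Compare the key of the $j$th side of $f$ with that of the $j$th side of $f'$. The first coordinates are equal. The second coordinates differ by a constant independent of $j$, namely the difference between the heights of the two base vertices. The third coordinates are $ge_j^{(d)}$ and $g'e_j^{(d)}$, where $g,g'\in Q_d$ are independent of $j$. By left invariance, the keys put the sides of $f$ and the sides of $f'$ in the same order. Hence the common top edge has the same number in both faces, and $f=f'$ by \eqref{Eq:reduced}.
\end{proof}

If $\tp(f)$ does not lie on $\partial D$, then it is a side of exactly one other face $f^+$. By Lemma~\ref{Lem:top} it is not the top edge of $f^+$, and therefore
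\[
\kappa(\tp(f))<\kappa(\tp(f^+)).
\]
Thus every face $f$ begins a finite sequence $f=f_0,f_1,\dots,f_s$ with $f_{j+1}=f_j^+$ and with $\tp(f_s)$ on $\partial D$. We call this the \textit{gallery} of $f$.

\begin{lemma}\label{Lem:height}
Let $\lambda$ be a cocycle on $Y_i$ with $|\lambda|\leq L$ on every edge. Then $|h_\lambda(v)|\leq(n+\ell y_i)L$ for every vertex $v$ of $D$.
\end{lemma}

\begin{proof}
Replacing $\lambda$ by $-\lambda$, it suffices to prove the upper bound. Vertices on $\partial D$ have height at most $nL$, and the heights of two vertices of one face differ by at most $\ell L$. A vertex $v$ not on $\partial D$ lies on some face. Let $f_0,\dots,f_s$ be the gallery of this face, and let $H_j$ be the height of the initial vertex of $\tp(f_j)$.

The first coordinate of $\kappa(\tp(f_j))$ is non-decreasing in $j$. By Lemma~\ref{Lem:top} it takes at most $y_i$ values, so it changes at most $y_i-1$ times. At a step where it does not change, we have $H_{j+1}\geq H_j$, since the key increases. At a step where it changes, we still have $H_{j+1}\geq H_j-\ell L$, since both top edges are sides of $f_{j+1}$. Therefore
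\[
h_\lambda(v)\leq H_0+\ell L\leq H_s+y_i\ell L\leq nL+y_i\ell L. \qedhere
\]
\end{proof}

The point of this bound is that it involves the size of $Y_i$, and not the size of $D$. We use it to pass to the next cover.

\begin{lemma}\label{Lem:step}
For $0\leq i<d$ we have
\[
y_{i+1}\leq y_i\,\big(2(n+\ell y_i)\,\ell^{\,y_i}+1\big)^{|A|y_i}.
\]
\end{lemma}

\begin{proof}
The cocycles on $Y_i$ form the kernel of an integer matrix with at most $y_i$ rows and at most $|A|y_i$ columns. In each row, the absolute values of the entries sum to at most $\ell$. Hence every minor has absolute value at most $\ell^{y_i}$. By Cramer's rule, the kernel has a basis $\lambda_1,\dots,\lambda_k$ over $\Q$, with $k\leq|A|y_i$, consisting of integer-valued cocycles bounded in absolute value by $\ell^{y_i}$.

Suppose that two vertices $v,v'$ of $D$ have the same image in $Y_i$, and that $h_{\lambda_j}(v)=h_{\lambda_j}(v')$ for all $j$. A path in $D$ from $v$ to $v'$ then maps to a closed path in $Y_i$ on which every cocycle vanishes. This closed path is zero in $H_1(Y_i;\Q)$, and hence in $H_1(X_i;\Q)$. By \eqref{Eq:lift} its label lies in $N_{i+1}$, so $v$ and $v'$ have the same image in $Y_{i+1}$.

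Thus the image of a vertex in $Y_{i+1}$ is determined by its image in $Y_i$ together with $k$ integers. By Lemma~\ref{Lem:height}, each of these integers has absolute value at most $(n+\ell y_i)\ell^{y_i}$.
\end{proof}

\begin{lemma}\label{Lem:area}
The diagram $D$ has at most $n\,\ell^{\,y_d}$ faces.
\end{lemma}

\begin{proof}
Take $i=d$ and $\lambda=0$. A key is now determined by its first coordinate, so this coordinate strictly increases along a gallery. By Lemma~\ref{Lem:top}, every gallery has at most $y_d$ faces. As distinct faces have distinct top edges, at most $n$ faces have their top edge on $\partial D$, and each face is of the form $f^+$ for at most $\ell-1$ faces $f$. The number of faces is therefore at most
\[
n\sum_{s=0}^{y_d-1}(\ell-1)^s\leq n\,\ell^{\,y_d}. \qedhere
\]
\end{proof}

It remains to assemble the estimates. The constants below depend only on $|A|$, $\ell$ and $d$. Since $y_0=1$, Lemma~\ref{Lem:step} gives $y_1\leq n^{C_1}$. For $i\geq 1$, put $z_i=\max(y_i,n)$. Lemmas~\ref{Lem:step} and~\ref{Lem:area} give a constant $c$ such that
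\[
z_{i+1}\leq 2^{cz_i^2}\quad(1\leq i<d),\qquad \operatorname{Area}(D)\leq 2^{cz_d^2}.
\]
By \eqref{Eq:absorb} and induction, $z_i\leq\exp_{i-1}(n^{C_i})$ for $1\leq i\leq d$. One more application of \eqref{Eq:absorb} gives $\operatorname{Area}(D)\leq\exp_d(n^C)$, and the Main Lemma is proved. \qed

\section{Some remarks on monoids and towers}\label{Sec:remarks}

\subsection{Special and subspecial monoids}

The relation $u=v$ is \textit{subspecial} if $v$ is both a prefix and a suffix of $u$; we allow $v$ to be empty. By a result of Lallement \cite{Lallement1974}, a one-relation monoid with an idempotent other than $1$ is defined by such a relation. We shall use the following form of the reduction of a special monoid to its group of units; see \cite[Proposition~3.2 and Theorem~3.7]{Zhang1992}.

\begin{theorem*}[Zhang, 1992]
Let $M=\pres{Mon}{A}{w=1}$. There are a finite code $\Delta\subseteq A^+$ with $w\in\Delta^\ast$, an alphabet $B$, and a surjection $\Delta\to B$, extending to $\phi\colon\Delta^\ast\to B^\ast$, with the following properties.
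\begin{enumerate}
\item The monoid $U=\pres{Mon}{B}{\phi(w)=1}$ is a group, and two words $p,p'\in\Delta^\ast$ are equal in $M$ if and only if $\phi(p)=\phi(p')$ in $U$.
\item The rules $p\to p'$, where $p,p'\in\Delta^\ast$ are equal in $M$ and $p'$ precedes $p$ in the shortlex order, form a complete rewriting system for $M$.
\end{enumerate}
\end{theorem*}

\begin{theorem}\label{Thm:subspecial}
If $A$ is finite and the relation $u=v$ is subspecial, then the Dehn function of $M=\pres{Mon}{A}{u=v}$ is elementary.
\end{theorem}

\begin{proof}
We may assume that $|u|>|v|$, and we use induction on $|v|$.

Suppose that $v$ is empty, and apply Zhang's theorem with $w\equiv u$. The group $U$ is a positive one-relator group, so $\partial_U$ is elementary by Theorem~\ref{Thm:positive}. Two equal words of length at most $n$ rewrite to a common word. Each needs at most $(|A|+1)^n$ steps, since the steps decrease the shortlex order.

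To realise one step $p\to p'$, choose a preimage $\beta(b)\in\Delta$ for each $b\in B$, and extend $\beta$ to $B^\ast$. There is a constant $c$ such that $c$ elementary transformations of $M$ suffice to turn any $\delta\in\Delta$ into $\beta\phi(\delta)$, and also to turn $\beta\phi(w)$ into the empty word. We may therefore pass from $p$ to $\beta\phi(p)$, imitate a derivation of $\phi(p)=\phi(p')$ in $U$, and pass from $\beta\phi(p')$ to $p'$. This gives the elementary bound
\[
\partial_M(n)\leq 2(|A|+1)^n\cdot c\,\big(2n+\partial_U(2n)\big).
\]

If $v$ is non-empty, we use compression, as in \cite{Lallement1974, Adian1978}. Let $\alpha$ be the shortest non-empty word which is both a prefix and a suffix of $v$. Distinct occurrences of $\alpha$ in a word cannot overlap. Hence each word $W$ containing $\alpha$ factors uniquely as $x_0\alpha x_1\alpha\cdots x_k\alpha x_{k+1}$, where no $x_j$ contains $\alpha$. Put $\overline W=[x_1]\cdots[x_k]$, where the $[x]$ are new letters.

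Both $u$ and $v$ begin and end with $\alpha$. Thus words not containing $\alpha$ admit no transformations. The transformations of any other word $W$ leave $x_0$ and $x_{k+1}$ fixed, and correspond exactly to the transformations of $\overline W$ by the relation $\overline u=\overline v$. This relation is subspecial, and $|\overline v|<|v|$. Let $\overline M$ be the monoid it defines on the finitely many letters of $\overline u$. The remaining letters are never touched, and they cut $\overline W$ into segments which are transformed independently. As $|\overline W|\leq|W|$, we obtain $\partial_M(n)\leq(n+1)\,\partial_{\overline M}(n)$, and the induction is complete.
\end{proof}

\subsection{Left cycle-free monoids}

Our method does not apply to monadic monoids. A derivation in such a monoid gives a diagram over the corresponding group, but its mirror-image faces cannot always be cancelled within the monoid, and so \eqref{Eq:reduced} is lost. The obstacle is a common suffix of the two sides of a relation. We now show that, with several relations, such suffixes do produce enormous Dehn functions.

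A presentation is \textit{left cycle-free} if the graph on its generators, with one edge joining the first letters of the two sides of each relation, is a forest. The monoid it defines is left cancellative \cite{Adian1966}. Our examples are modelled on the hydra game of Dison \& Riley \cite{DisonRiley2013}. Define an endomorphism $\psi$ of $\{a_1,\dots,a_k\}^\ast$ by $\psi(a_1)=a_1$ and $\psi(a_i)=a_ia_{i-1}$ for $i>1$. One step of the game deletes the first letter of a word and applies $\psi$ to the rest. Let $T(w)$ be the number of steps needed to reach the empty word from $w$. By \cite[Propositions~1.1 and~1.2]{DisonRiley2013}, $T(w)$ is always finite, and $n\mapsto T(a_k^n)$ is equivalent to the $k$th Ackermann function $A_k$. Here $A_2(n)=2^n$, and $A_3$ is already not elementary.

\begin{theorem}\label{Thm:hydra}
For every $k\geq 1$, the monoid
\[
H_k=\pres{Mon}{a_1,\dots,a_k,t,e}{a_itt=t\,\psi(a_i)\,t\ \ (1\leq i\leq k),\ \ e=te}
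\]
is left cycle-free, and $A_k\preceq\partial_{H_k}$.
\end{theorem}

\begin{proof}
The graph of the presentation is a star with centre $t$. Let $H$ be the monoid obtained by omitting $e$ and its relation. It is left cancellative, and its relations preserve the number of letters $t$. Below, $w$ is a word in the $a_i$, and divisibility means left divisibility in $H$. We claim:
\begin{equation}\label{Eq:hydra}
\text{if $t$ divides $wt^N$, then $wt^N=t\,\psi(w)\,t^{N-1}$ in $H$, and $N>T(w)$.}
\end{equation}
We use induction on $N$, and for fixed $N$ on $|w|$. The claim is clear if $N=0$ or $w$ is empty. Let $w\equiv a_iw'$. The first letter can only be changed when it is followed by $tt$, so $w't^N=ttx$ for some $x$. By induction $w't^N=t\psi(w')t^{N-1}$, and cancelling $t$ gives $\psi(w')t^{N-1}=tx$. By induction again, $N-1>T(\psi(w'))=T(w)-1$. Moreover,
\[
wt^N=a_ittx=t\psi(a_i)tx=t\psi(w)t^{N-1},
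\]
which proves \eqref{Eq:hydra}.

Call $w$ \textit{good} if each power of $t$ divides $wt^N$ for all large $N$. Products of good words are good. Suppose that $a_1,\dots,a_{i-1}$ are good. Each $\psi^j(a_i)$ has the form $a_ix$, with $x$ a word in these letters. For large $N$, therefore, $t^2$ divides $xt^N$, and so $t$ divides $\psi^j(a_i)t^N$. Applying \eqref{Eq:hydra} for $j=0,\dots,m-1$ gives $a_it^N=t^m\psi^m(a_i)t^{N-m}$ for large $N$. Hence $a_i$ is good, and by induction every $w$ is good.

In $H_k$ we have $we=wt^Ne$ for all $N$, so $we$ is equal to a word beginning with $t$. Consequently
\[
a_1t\cdot we=ta_1\cdot we\qquad\text{in } H_k .
\]
Consider a derivation of this equality in $s$ steps. Before its first letter is touched, the suffix $twe$ must be turned into a word beginning with $tt$. In each word of this part of the derivation, replace the final letter $e$ by $t^{s-c}$, where $c\leq s$ is the net number of letters $t$ produced so far by the relation $e=te$. The steps using that relation become trivial, and we find that $t^2$ divides $twt^s$ in $H$. Cancelling $t$ and using \eqref{Eq:hydra}, we get $s>T(w)$. Taking $w\equiv a_k^n$ yields $\partial_{H_k}(2n+6)>T(a_k^n)$.
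\end{proof}

Thus there is no primitive recursive bound, uniform in the presentation, for the length of derivations in left cycle-free monoids. Any elementary bound for monadic one-relation monoids must use more than the absence of left cycles.

\subsection{The height of the tower}

We end by considering how far the group-theoretic results might be sharpened.

\begin{remark}\label{Rem:shape}
Let $G=F/\langle\!\langle r\rangle\!\rangle$, with $F$ free. Linton \cite[Theorem~1.1]{Linton2024} proved that $\bigcap_iN_i$ is normally generated by a single word $\rho$, and that $r\in\rho^k[R,R]$ for some $k\geq1$, where $R$ is the normal closure of $\rho$ in $F$. By Theorem~\ref{Thm:RRS}, if $\delta_G$ is not elementary, then $\rho\neq 1$ in $G$. The relator then expresses a power of a non-trivial element as a product of commutators in its own normal closure, just as the relator of $\operatorname{BG}$ does for $a$.
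\end{remark}

\begin{example}
A single exponential does not suffice in Theorem~\ref{Thm:RRS}. The group
\[
\Gamma=\pres{Gp}{a,b,c}{b^{-1}ab=a^2,\ c^{-1}bc=b^2}
\]
has an at least doubly exponential Dehn function \cite{Gersten1992}. The first relation is equivalent to $a^{-1}ba=ba^{-1}$. With $t=a^{-1}c$, the second then becomes $t^{-1}ba^{-1}t=b^2$, which eliminates $a$. So $\Gamma$ is a one-relator group on $b$ and $t$.

Now $\Gamma$ is the amalgam of $\langle a,b\rangle\cong\Z[\frac12]\rtimes\langle b\rangle$ and $B=\langle b,c\rangle$ over $\langle b\rangle$. Let $V$ be the $B$-module induced from the $\langle b\rangle$-module $\Z[\frac12]$; it is torsion-free. The natural map $\Gamma\to V\rtimes B$ is injective on both factors, so its kernel is free. This kernel contains $N_3$, and free groups are residually rationally solvable. Hence so is $\Gamma$.
\end{example}

In Theorem~\ref{Thm:positive} at least one exponential is needed, as $\BS(1,-2)$ shows. We do not know whether more are ever needed.

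\begin{question}
Is the Dehn function of every positive one-relator group at most exponential? Is there a height which suffices for all residually rationally solvable one-relator groups?
\end{question}

\end{document}
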